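\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{GL}}
\newcommand{\agl}{\operatorname{AGL}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\ol}{\overline}
\newcommand{\K}{\mathcal{K}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The reducts of the countable atomless Boolean algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All first-order reducts of the countable atomless Boolean algebra are determined. They form fourteen infinite descending chains, each coming from the Reed--Muller codes, together with twenty further reducts. Seven of the chains and seventeen of the further reducts make up the complete list of reducts of the pointed vector space over the $2$-element field.
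\end{abstract}

\maketitle

\section{Introduction}

A \emph{reduct} of a structure $\Delta$ is a structure on the same set whose relations are first-order definable in $\Delta$ without parameters. We identify reducts which define each other. If $\Delta$ is $\omega$-categorical, then taking automorphism groups is an order-reversing bijection from the reducts of $\Delta$ to the permutation groups which contain $\aut(\Delta)$ and are closed under pointwise convergence \cite{Hodges}. We work with the groups throughout.

Thomas \cite{thomas1} conjectured that the number of reducts is finite whenever $\Delta$ is countable and homogeneous in a finite relational language; see \cite{around} for a recent account. The evidence comes mainly from complete classifications. These are known, among others, for the rational order \cite{cam}, the random graph and hypergraphs \cite{thomas1,thomas2}, the rational order with a constant \cite{JUZI} and the random ordered graph \cite{r42}.

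Once function symbols are allowed, the basic homogeneous structures are the vector spaces over finite fields and the atomless Boolean algebra. The countably infinite vector space has four reducts over $\ff_2$ \cite{BKS1}, and finitely many over every other finite prime field \cite{BPSS}. Bodor, Cameron and Szab\'o \cite{BCS} discovered that naming a non-zero vector changes this. Using Reed--Muller codes, they found an infinite chain of reducts of the pointed vector space, and hence of the atomless Boolean algebra. Bodor, Kalina and Szab\'o \cite{BKS2} proved that exactly $13$ reducts of the Boolean algebra are given by term functions. They also recorded all the reducts known to them, namely $12$ infinite chains and $23$ sporadic ones, and left open whether there are more.

In this paper we determine all reducts of the atomless Boolean algebra (Theorem~\ref{main}) and of the pointed vector space over $\ff_2$ (Corollary~\ref{pointed}). Reed--Muller codes turn out to be the only source of infinitely many reducts. In particular both structures have exactly $\aleph_0$ reducts, and these contain no infinite antichain and no infinite ascending chain. Many of the groups on our list come from \cite{BCS,BKS2}, although twelve chains do not suffice (Remark~\ref{fourteen}). The main new point is that the list is complete. We do not classify the reducts of pointed vector spaces over larger fields, and our result does not decide Thomas' conjecture.

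The proof divides according to whether the reduct is strongly minimal. If it is not, we show that it defines the median operation up to complementation. As in the method of Bodirsky and Pinsker \cite{pibo}, a Ramsey theorem is used to make a permutation behave regularly. The possible behaviours cannot be checked one by one here, so we control them by a uniform bound on the complexity of certain definable sets. In the strongly minimal case we use the theorem of Zilber and of Cherlin, Harrington and Lachlan. What remains in both cases is to lift a group from the set of complementary pairs, and this is where the codes appear.

\section{The construction}\label{construction}

Let $X$ be the Cantor space and let $B$ be the Boolean algebra of its clopen subsets, which we identify with their characteristic functions $X\to\ff_2$. The elements other than $0$ and $1$ are called \emph{proper}. Put $G=\aut(B)$. Permutations act on the left.

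The structure $(B,+,1)$ is the pointed vector space over $\ff_2$. Its automorphism group is the stabilizer $L$ of $1$ in $\gl(B)$. Let $T$ be the group of translations of $B$, let $\tau$ be the translation by $1$, and let $\delta$ be the transposition of $0$ and $1$. Then $\langle\tau,\delta\rangle$ is a Klein four-group which centralizes $L$.

Let $U=B/\langle1\rangle$, the vector space of complementary pairs $\ol x=\{x,x+1\}$. Let $W$ be the centralizer of $\tau$ in $\sym(B)$ and let $W_0$ be the stabilizer of $0$ in $W$. There is a natural surjection $W\to\sym(U)$, written $h\mapsto\ol h$. (A bar never denotes closure.) Its kernel is the compact group $F=\ff_2^U$, where a function $f$ acts by $x\mapsto x+f(\ol x)$. Thus $\tau$ is the constant function $1$ and $\delta$ is the characteristic function of $\{0\}$. As $F$ is compact, for every closed $H\le W$ the group $\ol H$ is closed and the map $H\to\ol H$ is open. We shall need the following six subgroups of $W$.
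\begin{equation}\label{table}
\begin{array}{c|cccccc}
M & G & TG & L & TL & W_0 & W\\ \hline
\rule{0pt}{2.6ex}\ol M & \ol G & U\rtimes\ol G & \gl(U) & \agl(U) & \sym(U)_0 & \sym(U)\\
M\cap F & 0 & R_0 & P_1 & R_1 & F_0 & F
\end{array}
\end{equation}
The last row uses the following notation.

\begin{definition}
For $k\ge0$ the \emph{Reed--Muller code} $R_k\le F$ consists of the functions whose restriction to every finite subspace of $U$ is a polynomial of degree at most $k$. Let $F_0=\{f\in F\mid f(0)=0\}$ and $P_k=R_k\cap F_0$. Let $\K$ consist of $F_0$, $F$ and the spaces $P_k+D$, where $k\ge0$ and $D$ is one of the five subgroups of $\langle\tau,\delta\rangle$.
\end{definition}

The members of $\K$ are closed and $\gl(U)$-invariant. A non-zero element of $R_k$ has infinite support. It follows that the sums $P_k+D$ are direct, and that the translation invariant members of $\K$ are $0$, the codes $R_k$, and $F$.

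\begin{theorem}\label{main}
The closed subgroups of $\sym(B)$ containing $G$ are exactly the following.
\begin{enumerate}
\item[(a)] $KG$ for $K\in\K$;
\item[(b)] $R_kTG$ and $\delta R_kTG\delta$ for $k\ge0$, and $FTG$;
\item[(c)] $KL$ for $P_1\le K\in\K$;
\item[(d)] $R_kTL$ and $\delta R_kTL\delta$ for $k\ge1$, and $FTL$;
\item[(e)] $W_0$, $FW_0$ and $W$;
\item[(f)] the four conjugates of $\gl(B)$ and the two conjugates of $\agl(B)$ under $\langle\tau,\delta\rangle$;
\item[(g)] $\sym(B)$, the stabilizer of $0$, the stabilizer of $1$, and the pointwise and setwise stabilizers of $\{0,1\}$.
\end{enumerate}
These groups are pairwise distinct.
\end{theorem}

The chain constructed in \cite{BCS} is $(R_kL)_{k\ge1}$.

The listed groups contain $G$. They are closed, because the product of a compact set and a closed set is closed. The groups in (a)--(e) lie in $W$, and apart from the pairs conjugate under $\delta$ they are distinguished by their images in $\sym(U)$ and their intersections with $F$. The commutator of $\delta$ with the translation by a proper element is a function with support of size $2$, so $\delta$ normalizes neither $R_kTG$ nor $R_kTL$. The groups in (f) and (g) do not lie in $W$, and they are distinguished by their orbits and by the affine structure, if any, that they preserve.

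It remains to prove that there are no other groups. \emph{From now on $H$ denotes a closed group with $G\le H\le\sym(B)$.} We write $H_{(A)}$ for the pointwise stabilizer of a set $A$.

\section{Sensitive groups}\label{sensitive}

The \emph{pattern} of a tuple $(x_1,\dots,x_r)\in B^r$ at a point $\xi\in X$ is the vector $(x_1(\xi),\dots,x_r(\xi))$. Every non-empty $S\subseteq\ff_2^r$ is the set of patterns of some tuple, and these tuples form one orbit of $G$. We write $S\sim S'$ if the corresponding tuples lie in the same orbit of $H$. The constant vectors are denoted by $\zero$ and $\one$, and the unit vectors by $e_t$.

For $x\in B$ and $\emptyset\ne Y\subseteq X$, let $x|Y$ be the value of $x$ on $Y$ if $x$ is constant there, and the symbol $*$ otherwise. If $A$ is a finite subalgebra with atoms $a_1,\dots,a_n$, then the \emph{face} of $x$ over $A$ is $(x|a_1,\dots,x|a_n)$. Faces correspond to the orbits of $G_{(A)}$, and the faces without a star correspond to the elements of $A$.

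\begin{definition}
Let $b\in\ff_2$. The group $H$ is \emph{$b$-sensitive} if over some finite subalgebra $A$ there are faces $d$ and $d'$, both containing a star and lying in different orbits of $H_{(A)}$, such that $d'$ is obtained from $d$ by changing one entry $b$ to $*$. It is \emph{sensitive} if it is $0$-sensitive or $1$-sensitive.
\end{definition}

Our aim in this section is to show that a sensitive group is contained in $FTG$.

Let $E\subseteq B$. A function $\varphi\colon E\to\ff_2$ has \emph{complexity at most $m$} if $\varphi(x)$ depends only on the face of $x$ over some subalgebra with at most $m$ atoms. A \emph{geodesic} is a sequence $x_0,\dots,x_N$ in $B$ whose \emph{steps} $x_{t-1}+x_t$ are non-zero and pairwise disjoint.

\begin{lemma}[Face calculus]\label{calc}
Let $\varphi\colon E\to\ff_2$ have complexity at most $m$.
\begin{enumerate}
\item[(geo)] Let $x_0,\dots,x_N$ be a geodesic in $E$. For all but at most $4m$ values of $t$, the function $\varphi$ is constant on the set of those $x\in E$ for which $x_{t-1}+x\le x_{t-1}+x_t$. In particular $\varphi$ changes its value at most $4m$ times along the geodesic.
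\item[(col)] Let $C$ be a subalgebra with $c$ atoms and let $u_1,\dots,u_N\in B$ be pairwise disjoint. The indices can be coloured with $2^{mc}$ colours so that the following holds. Let $I$ be a set of indices such that each colour occurring in $I$ also occurs outside $I$. Let $x\in C$, and let $u\le\sum_{j\in I}u_j$ contain some $u_j$ of each of these colours. Then $\varphi(x+u)$, when defined, depends only on $x$ and on the set of colours occurring in $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a subalgebra witnessing the complexity of $\varphi$.

For (geo), take an atom $p$ of $P$ and $b\in\ff_2$. Among the points of $p$ where $x_0$ has value $b$, if there are any, mark one which keeps this value longest. Do the same from the other end of the geodesic. At most $4m$ points are marked in all, and each lies in at most one step. Suppose that step $t$ contains no marked point and that $x_{t-1}+x\le x_{t-1}+x_t$. If $x(\xi)=b$ for some $\xi\in p$, then $\xi$ has value $b$ on an initial segment of the geodesic containing $x_{t-1}$ or on a final segment containing $x_t$. The same is then true of a marked point of $p$, so this point has value $b$ at both $x_{t-1}$ and $x_t$. Hence the face of $x$ over $P$ is determined by the values at the marked points, and these do not depend on $x$.

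For (col), colour $j$ by the set of atoms of $\langle P,C\rangle$ which meet $u_j$. The element $u$ meets exactly the atoms which belong to a colour occurring in $I$. It contains none of them, since each meets some $u_j$ with $j\notin I$. This determines the face of $u$ over $\langle P,C\rangle$, and so the face of $x+u$ over $P$.
\end{proof}

\emph{For the rest of this section $H$ is sensitive.} Fix a point $o\in X$. For $h\in H$ and $\zeta\in X$ define $h_\zeta\colon B\to\ff_2$ by
\[
h_\zeta(x)=(hx)(\zeta)+(hx)(o).
\]

\begin{lemma}\label{bounded}
There is a number $m$ such that the following hold for every $h\in H$ and every finite $E\subseteq B$.
\begin{enumerate}
\item[(one)] Each $h_\zeta$ has complexity at most $m$ on $E$.
\item[(max)] If some $h_\eta$ is identically $1$ on $E$, then the maximum and the minimum of any non-empty family of functions $h_\zeta$ have complexity at most $m$ on $E$.
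\end{enumerate}
\end{lemma}

\begin{proof}
Let $A,d,d'$ witness that $H$ is $b$-sensitive. Let $\xi_0,\xi_1\in X$ and $\xi_b\in Y\subseteq X$. We claim that there is a function $\chi$ on $E$, of complexity at most $2^{2|A|}$, such that
\begin{equation}\label{chi}
\chi(x)=\begin{cases}
0&\text{if } hx|Y\ne *,\\
1&\text{if } hx|Y=*,\ (hx)(\xi_0)=0\text{ and }(hx)(\xi_1)=1.
\end{cases}
\end{equation}

Let $a_1,\dots,a_n$ be the atoms of $A$. Suppose that $Y_1,\dots,Y_n$ are non-empty subsets of $X$, one of which is $X$ itself. Then there is a $g\in G$ with $z|ga_i=z|Y_i$ for all $i$ and all $z\in hE$. Indeed, we can divide each atom of $\langle hE\rangle$ among those $i$ for which it meets $Y_i$. Let $g$ be obtained in this way by taking $Y_i=X$ if $d_i=*$, and $Y_i=\{\xi_{d_i}\}$ otherwise. Let $g'$ be obtained from the same sets, except that we use $Y$ in the position where $d$ and $d'$ differ.

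Let $O$ be the orbit of $H_{(A)}$ containing the face $d$, and let $\chi$ be the sum of the characteristic functions of $h^{-1}gO$ and $h^{-1}g'O$. In the first case of \eqref{chi} the faces of $hx$ over $gA$ and $g'A$ are equal, and in the second case they are $d$ and $d'$. So \eqref{chi} holds. The function $\chi$ is invariant under the pointwise stabilizer of $h^{-1}gA\cup h^{-1}g'A$ in $H$, and hence under its pointwise stabilizer in $G$. This set generates an algebra with at most $2^{2|A|}$ atoms, which proves the claim.

Take $Y=\{o,\zeta\}$, and let $(\xi_0,\xi_1)$ be $(o,\zeta)$ and $(\zeta,o)$ in turn. The maximum of the two functions obtained is $h_\zeta$. This gives (one).

Next we show that $H$ is both $0$-sensitive and $1$-sensitive. Suppose that it is not $b'$-sensitive. Let $S$ be the set of vectors in $\ff_2^r$ whose entries change at most once. This is the pattern set of a geodesic. For every $t$, two elements of $S$ differ in position $t$ only. So in a tuple with pattern set $S'\supseteq S$, no entry lies in the algebra generated by the others. Our assumption now gives $S'\sim S'\cup\{s+e_t\}$ whenever $s\in S'$ and $s_t=b'$. Starting from the constant vector with entries $b'$ we can add every vector, so $S\sim\ff_2^r$. Then some $h_\zeta$ changes its value at every step of the geodesic. For large $r$ this contradicts (one) and (geo).

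Finally let $h_\eta=1$ on $E$, and let $o\in Y$. Apply the claim with $b=0$ and $(\xi_0,\xi_1)=(o,\eta)$, and with $b=1$ and $(\xi_0,\xi_1)=(\eta,o)$. The maximum of the two functions is $1$ exactly when $hx|Y=*$, so it equals $\max_{\zeta\in Y}h_\zeta$. Exchanging the roles of $o$ and $\eta$, we get $1+\min_{\zeta\in Y}h_\zeta$ for every $Y$ containing $\eta$. As $h_o=0$ and $h_\eta=1$, this proves (max).
\end{proof}

We fix such an $m$. Let
\[
\Sigma_r=\{\zero,\one\}\cup\{e_t,\ \one+e_t\mid 1\le t\le r\}\subseteq\ff_2^r.
\]

\begin{lemma}\label{sunflower}
If $r$ is large enough, then $\Sigma_r\not\sim\ff_2^r$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_r$ be pairwise disjoint, and let $x$ be non-constant on each of them and on the complement of their union. Then $(x+u_t)_t$ has pattern set $\Sigma_r$. Suppose that $h\in H$ maps it to a tuple with all patterns. Put $x_J=x+\sum_{t\in J}u_t$ and
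\[
E_I=\{x_J\mid J\subseteq I,\ 1\le|J|\le2\}.
\]
Let $q=2^{2m}$, $k=2q+1$ and $N=kq^2+1$. By Ramsey's theorem there are $2N$ indices, say $1,\dots,2N$, such that the set $Z$ of functions induced by the $h_\zeta$ on $E_I$ is the same for all $k$-subsets $I$ of them. Here $I$ is identified with $\{1,\dots,k\}$ in increasing order.

Choose $\zeta$ with $h_\zeta(x+u_t)\equiv t\pmod 2$ for all $t$, and apply (col) to $h_\zeta$ with $C=\langle x\rangle$. There are $k+1$ pairs $(2j-1,2j)$ which are coloured alike. Set one of them aside and let $J$ be contained in the union of the others. Then $h_\zeta(x_J)$ is $1$ if $J$ consists of odd numbers and $0$ if $J$ consists of even numbers. It is a constant $\beta$ if both parities occur.

Now form $I$ by choosing one index from each of the $k$ pairs. Choosing the odd indices, we see that $Z$ contains the constant $1$. Choosing the index of parity $\beta$ from every pair but the $t$-th, we see that $Z$ contains the function which differs from $\beta$ exactly at $J=\{t\}$. By (max), the function on $E_I$ which differs from $\beta$ exactly when $|J|=1$ has complexity at most $m$. Apply (col) to this function. Three indices get the same colour, and if $s,t$ are two of them, then the values at $\{s\}$ and $\{s,t\}$ agree. This is a contradiction.
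\end{proof}

Let $A$ be a finite subalgebra with atoms $a_1,\dots,a_n$ and let $\Lambda=\ff_2^n$. An \emph{$A$-cube} of dimension $k$ is a family
\[
x_w=c+\sum_{j=1}^k\sum_{i=1}^n w_{ji}u_{ji}\qquad(w\in\Lambda^k),
\]
where the elements $u_{ji}\le a_i$ are non-zero, pairwise disjoint and disjoint from $c$. We regard $w$ as a word of length $k$ over the alphabet $\Lambda$.

A $k$-dimensional \emph{combinatorial subspace} of $\Lambda^N$ is obtained by choosing $k$ disjoint non-empty sets of positions, on each of which the word is to be constant, and fixing the letters in all other positions. Ordering the $k$ sets by their least elements identifies the subspace with $\Lambda^k$. The restriction of an $A$-cube to such a subspace is again an $A$-cube. The Graham--Rothschild theorem \cite{GR} states the following. Given $0\le k\le l$ and a number of colours, if $N$ is large enough then for every colouring of the $k$-dimensional combinatorial subspaces of $\Lambda^N$ there is an $l$-dimensional one, all of whose $k$-dimensional subspaces have the same colour.

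\begin{lemma}\label{cube}
For every $h\in H$ there are $A$-cubes of arbitrarily large dimension on which each of the functions $w\mapsto(hx_w)(\zeta)$, $\zeta\in X$, is either constant or of the form $w_{ji}+\sigma$ with $\sigma\in\ff_2$.
\end{lemma}

\begin{proof}
Apply the Graham--Rothschild theorem repeatedly. For each $l$ we obtain an $A$-cube of dimension $l$ on which $(hx_w)(o)$ is constant and such that, for every $k\le l$, the functions $h_\zeta$ induce the same set $Z_k$ of functions $\Lambda^k\to\ff_2$ on all $k$-dimensional subspaces. By K\H{o}nig's lemma we may assume that the sets $Z_k$ do not depend on $l$. We work in these cubes.

\emph{Step 1: every $Z_k$ contains the constant $1$.} Let $w^t\in\Lambda^r$ consist of $t$ letters $\one$ followed by letters $\zero$. The elements $x_{w^t}$ form a geodesic. Put
\[
S_r=\{(\varphi(w^0),\dots,\varphi(w^r))\mid\varphi\in Z_r\}.
\]
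A subsequence of the words $w^t$ is the sequence of the same kind in a combinatorial subspace. So for $r'\ge r$, the projection of $S_{r'}$ to any $r+1$ coordinates is $S_r$.

Suppose that $1\notin Z_k$. In dimension $kr$, consider the geodesic given by $w^0,w^k,\dots,w^{rk}$. Each of its steps spans a $k$-dimensional subspace, and a function $h_\zeta$ which is constant there must be $0$ there. By (geo), every member of $S_r$ has at most $4m+1$ entries $1$, for every $r$. Extend a member of $S_r$ to a member of some $S_{r'}$ by inserting long gaps before, between and after its entries. Each gap contains many zeros, so by projecting differently we can move the entries $1$ to any positions we like. Thus $S_r$ is invariant under all permutations of the coordinates.

The pattern set of $(hx_{w^t})_t$ is $S_r$ or $S_r+\one$. Hence every permutation of the geodesic $(x_{w^t})_t$ is induced by some $h'\in h^{-1}Gh$. For odd $r\ge3$ this geodesic has two patterns whose sum has equally many zeros and ones. So there are $h',\xi,\eta$ such that $h'_\xi+h'_\eta$ changes its value at each of the $r$ steps. For $r>8m$ this contradicts (one) and (geo).

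\emph{Step 2: no member of $Z_2$ has a bump.} A \emph{bump} of a function on $\Lambda^k=\ff_2^{kn}$ is a path $v,\ v+e,\ v+e+e'$, where $e\ne e'$ are unit vectors, along which the value changes twice. Suppose that $\psi\in Z_2$ has a bump. Put $N=4m+2$ and $l=N(2^n+2)$. Call a word $p'$ \emph{far from} a word $p$ of the same length if for every $\lambda\in\Lambda$ there is a position where $p$ has $\lambda$ and $p'$ has $\lambda+\one$.

We claim that there is a function $\psi'\colon\Lambda^2\to\ff_2$ with the following property. For any words $p,q$ of length at most $l$ there is a $\varphi\in Z_{|p|+2+|q|}$ such that
\begin{equation}\label{far}
\varphi(pvq)=\psi(v)\quad\text{and}\quad\varphi(p'vq')=\psi'(v)
\end{equation}
for all $v\in\Lambda^2$, all $p'$ far from $p$ and all $q'$ far from $q$.

Let $\alpha$ be a word which lists each letter once, and let $s$ be large. In a cube of the appropriate dimension, some $h_\zeta$ induces $\psi$ on the subspace $\{\alpha^sv\alpha^s\mid v\in\Lambda^2\}$. Apply (col) to $h_\zeta$, to the elements $u_j=\sum_iu_{ji}$ for the positions $j$ outside the middle pair, and to the algebra $C$ generated by the elements of this subspace. The algebra $C$ has at most $2n+2$ atoms, so the number of colours does not depend on $s$. Hence on each side there are $l+1$ copies of $\alpha$ which are coloured alike. Find $p$ and $q$ as subwords of these copies, using one letter from each copy, and fix all other positions outside the middle pair. On each side one copy is left unused. So (col) shows that the resulting restriction $\varphi$ satisfies \eqref{far}, with a function $\psi'$ which does not depend on $p$ and $q$. This proves the claim.

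If $\psi'=\psi$, let $\pi$ be a bump of $\psi$. Otherwise let $\pi$ be the path consisting of a single point at which $\psi$ and $\psi'$ differ. In both cases $\psi'$ has the same value $\beta$ at the two ends of $\pi$, while $\psi$ takes the value $1+\beta$ somewhere on $\pi$.

Let $v$ be the first point of $\pi$, and start from the word $\alpha^Nv^N\alpha^N$. For $j=1,\dots,N$ in turn, first add $\one$ to all letters in the $j$-th copy of $\alpha$ on both sides, in a single step, and then move the $j$-th copy of $v$ along $\pi$. This gives a geodesic. Let $I_j$ be the segment in which the $j$-th middle pair runs through $\pi$. Its words have the form $p_jv'q_j$ with $v'\in\pi$. The words of every other segment have the form $p'v'q'$, where $v'$ is an end of $\pi$, and $p',q'$ are far from $p_j,q_j$. By \eqref{far}, some $h_\zeta$ takes the value $1+\beta$ somewhere on $I_j$ and equals $\beta$ on all the other segments. Take the maximum of these functions over all even $j$ if $\beta=0$, and their minimum if $\beta=1$. The result changes its value at least $N-1>4m$ times. But by Step~1 and (max) it has complexity at most $m$, contradicting (geo).

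\emph{Conclusion.} Let $k\ge2$ and $\varphi\in Z_k$. A bump involves at most two positions, so $\varphi$ has no bump. Suppose that $\varphi(v)\ne\varphi(v+e)$ for a unit vector $e$. Then $\varphi(v+e')=\varphi(v)$ and $\varphi(v+e+e')=\varphi(v+e)$ for every other unit vector $e'$. By induction $\varphi$ depends only on the coordinate corresponding to $e$. As $(hx_w)(o)$ is constant, the lemma follows.
\end{proof}

Lemma~\ref{cube} controls $h$ only on a cube which we cannot prescribe. The next proposition transfers this control to $A$ itself.

\begin{proposition}\label{persist}
Let $h\in H$ and let $A$ be a finite subalgebra with atoms $a_1,\dots,a_n$. There are points $\zeta_i\in X$ and elements $\sigma_i,\varepsilon_y\in\ff_2$ such that
\[
(hy)(\zeta_i)=(y|a_i)+\sigma_i+\varepsilon_y
\]
for every $i$ and every proper $y\in A$.
\end{proposition}

\begin{proof}
Take a cube as in Lemma~\ref{cube}. Let $\mathcal L_{ji}$ be the set of pairs $\bigl(\sigma,((hy)(\zeta))_{y\in A}\bigr)$ for which the point $\zeta$ gives the function $w_{ji}+\sigma$. These sets are non-empty because $h$ is injective, and there are only finitely many possibilities for them. After fixing some positions, we may therefore assume that $\mathcal L_{ji}=\mathcal L_i$ depends only on $i$, and that the same sets $\mathcal L_i$ occur in cubes of all dimensions.

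Fix a proper $y\in A$. For $b\in\ff_2$, let $Q_b$ be the non-empty set of pairs $(\sigma,(hy)(\zeta))$ arising from the sets $\mathcal L_i$ with $y|a_i=b$. It is enough to show that $\sigma+v+b$ has the same value for all $b$ and all $(\sigma,v)\in Q_b$. For then we can call this value $\varepsilon_y$, and take $\zeta_i,\sigma_i$ from any one element of $\mathcal L_i$. Suppose that the value is not always the same. We show that $\Sigma_r\sim\ff_2^r$ for every $r\ge2$, contrary to Lemma~\ref{sunflower}.

Let $S\subseteq\ff_2^{r-1}\times\ff_2$ contain $\{\zero,\one\}\times\ff_2$. Use a cube, independent of $S$, whose positions are indexed by all pairs $(s,b)\in\ff_2^{r-1}\times\ff_2$. Define words $w^1,\dots,w^{r-1}$ by
\[
w^t_{(s,b),i}=\begin{cases}s_t&\text{if $(s,b)\in S$ and $y|a_i=b$},\\0&\text{otherwise.}\end{cases}
\]
The tuple $(x_{w^1},\dots,x_{w^{r-1}},y)$ has pattern set $S$. Applying $h$, we get
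\begin{equation}\label{star}
S\sim S^*:=S_0\cup\{(s+\sigma\one,v)\mid(s,b)\in S,\ (\sigma,v)\in Q_b\}.
\end{equation}
Here $S_0\subseteq\{\zero,\one\}\times\ff_2$ comes from the points which give constant functions on the cube, and it does not depend on $S$.

Suppose first that only one value of $\sigma$ occurs in $Q_0\cup Q_1$. By our assumption $Q_0$ and $Q_1$ are not two distinct singletons, so $Q_b\subseteq Q_{1+b}$ for some $b$. If $(s,1+b)\in S$, then adding $(s,b)$ to $S$ does not change $S^*$, and so $S\sim S\cup\{(s,b)\}$. When $S\supseteq\Sigma_r$, any coordinate can play the role of the last one. Starting from the constant vector with entries $1+b$, we can add all vectors one by one. Thus $\Sigma_r\sim\ff_2^r$.

Now suppose that both values of $\sigma$ occur. Let $C$ be a set of vectors, of any length, which contains $\zero$ and $\one$. Applying \eqref{star} to $C\times\ff_2$ and deleting the last coordinate, we obtain
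\begin{equation}\label{symm}
C\sim C\cup(C+\one).
\end{equation}
Let $S\supseteq\Sigma_r$ satisfy $S=S+\one$, and let $S'$ be its projection to $\ff_2^{r-1}$. Put $Q=Q_0\cup(Q_1+(1,0))$. Then $\sigma+v$ is not constant on $Q$, and
\[
S^*=S_0\cup\{(s+\sigma\one,v)\mid(s,0)\in S,\ (\sigma,v)\in Q\}.
\]
If $v$ is constant on $Q$, then $Q=\ff_2\times\{v\}$, and so
\[
S^*=S_0\cup(S'\times\{v\})=(S'\times\ff_2)^*.
\]
Otherwise $S^*$ contains $\zero$ and $\one$, so \eqref{symm} applies to it. Moreover $S^*\cup(S^*+\one)=S'\times\ff_2$, because $Q\cup(Q+(1,1))=\ff_2^2$. In both cases $S\sim S'\times\ff_2$. The latter set again contains $\Sigma_r$ and is invariant under adding $\one$. Treating each coordinate in turn, we get $\Sigma_r\sim\ff_2^r$.
\end{proof}

\begin{proposition}\label{median}
If $H$ is sensitive, then $H\le W$, and $\ol H$ is $\ol G$ or $U\rtimes\ol G$.
\end{proposition}

\begin{proof}
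Let $h\in H$ and let $(y_t)$ be a finite tuple such that all $y_t$ and all $hy_t$ are proper. Let $S$ and $S'$ be the pattern sets of $(y_t)$ and $(hy_t)$. By Proposition~\ref{persist} there is a vector $\varepsilon$ with $S\subseteq S'+\varepsilon$ modulo $\one$. The same proposition for $h^{-1}$ shows that, modulo $\one$, the set $S'$ is no larger than $S$. Hence $S=S'+\varepsilon$ modulo $\one$. Choosing $c\in B$ suitably on each atom of the algebra generated by the $y_t$, we can arrange that $(y_t+c)$ has pattern set exactly $S'+\varepsilon$. Therefore
\begin{equation}\label{local}
\text{there is a }\gamma\in U\rtimes\ol G\text{ with }\ol{hy_t}=\gamma\,\ol{y_t}\text{ for all }t.
\end{equation}

In particular, if $x$, $hx$ and $h(x+1)$ are proper, then $h(x+1)=hx+1$. Suppose that $x$ and $z=h(x+1)$ are proper but $hx$ is not. Take $g\in G$ with $gz\notin\{z,h0,h1\}$. Then $h^{-1}gh$ fixes $x$ and sends $x+1$ to a different proper element, which we have just excluded. So $h$ maps every proper complementary pair to a complementary pair. Being a bijection, it does the same to $\{0,1\}$. Thus $H\le W$.

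Let $u=\ol h^{\,-1}0$ and $U'=U\setminus\{0,u\}$. Every element of $U$ is a sum of three elements of $U'$. So by \eqref{local}, the restriction of $\ol h$ to $U'$ extends to an affine map $\gamma\colon U\to U$ which agrees with an element of $U\rtimes\ol G$ on every finite set. The map $\gamma$ is injective, and its image is a cofinite affine subspace, hence all of $U$. As $U\rtimes\ol G$ is closed, it contains $\gamma$.

If $\gamma\ne\ol h$, then $u\ne0$ and $\gamma^{-1}\ol h$ is the transposition of $0$ and $u$. Then $\gamma0=0$, so $\gamma\in\ol G$ and this transposition lies in $\ol H$. Conjugating, we find in $\ol H$ a transposition of two non-zero elements, which contradicts \eqref{local}. Hence $\ol G\le\ol H\le U\rtimes\ol G$. There is no group strictly in between, since $\ol G$ is transitive on $U\setminus\{0\}$.
\end{proof}

\section{Strongly minimal reducts}\label{minimal}

In a strongly minimal structure algebraic closure is a pregeometry. The points of the associated geometry are the sets $\acl(x)\setminus\acl(\emptyset)$ for $x\notin\acl(\emptyset)$. We use the following theorem of Zilber \cite{Zilber} and of Cherlin, Harrington and Lachlan \cite{CHL}; see also \cite{Evans}. \emph{The geometry of an $\omega$-categorical strongly minimal structure is either degenerate (every set of points is closed), or it is an infinite dimensional projective or affine space over a finite field.}

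\begin{proposition}\label{geometry}
If $H$ is not sensitive, then either $H$ is listed in {\rm(f)} or {\rm(g)} of Theorem~\ref{main}, or $H\le W$ and $\ol H$ is one of $\gl(U)$, $\agl(U)$, $\sym(U)_0$ and $\sym(U)$.
\end{proposition}

\begin{proof}
Let $A$ be a finite subalgebra. In a face containing a star we can change the other entries to stars one at a time, without leaving the orbit of $H_{(A)}$. So $H_{(A)}$ is transitive on $B\setminus A$. It follows that the reduct with automorphism group $H$ is strongly minimal, and that finite subalgebras are algebraically closed in it. In particular $H$ is transitive on the independent tuples of each length.

We have $\acl(\emptyset)\subseteq\{0,1\}$. The set $\{0,1\}$ is closed, and so is each set $\{0,1,x,x+1\}$. Hence every point of the geometry is contained in a complementary pair. By transitivity, either all points are singletons or all points are complementary pairs. Put $V=B$ in the first case. In the second case $H\le W$, and we put $V=U$. The set of points is then $V$ with $e\le2$ elements removed, and $H$ induces a closed group on $V$.

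If the geometry is degenerate, then $H$ induces the full symmetric group on the points. For $V=U$ this gives $\sym(U)_0$ or $\sym(U)$. For $V=B$ it gives the groups in (g), since an infinite symmetric group has no subgroup of index $2$.

Suppose that the geometry is projective or affine over $\ff_q$. Subalgebras provide closed sets with $4-e$ and $8-e$ points. These two numbers must both be of the form $1+q+\dots+q^d$, or both of the form $q^d$. So $q=2$, and the geometry is projective with $e=1$ or affine with $e=0$. Thus $V$ carries a second vector space addition $\oplus$, and the group induced by $H$ is the full linear or affine group of $(V,\oplus)$. After conjugating by $\delta$ if necessary, we may assume that $0$ is the zero of $\oplus$. Then $G$ preserves $\oplus$, and finite subalgebras give subspaces. It remains to compare $\oplus$ with $+$. Every element of a finite subalgebra is a sum of atoms, so it is enough to do this on disjoint pairs.

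Let $V=U$. If $x,y$ are disjoint and $\ol x,\ol y$ are distinct and non-zero, then $\{0,\ol x,\ol y,\ol{x+y}\}$ is the image of a subalgebra. Hence $\ol x\oplus\ol y=\ol{x+y}$, and the two additions agree.

Let $V=B$. The subspaces $\{0,1,x,x+1\}$ show that $x\oplus1=x+1$. So $\oplus$ induces an addition on $U$, which is the usual one by the previous paragraph. The disjoint proper pairs $x,y$ with $x+y\ne1$ form one orbit of $G$. Hence they satisfy $x\oplus y=x+y+\varepsilon$ for a constant $\varepsilon\in\{0,1\}$. Conjugation by $\tau\delta$, which complements exactly the proper elements, replaces $\varepsilon$ by $1+\varepsilon$. So we may assume that $\varepsilon=0$, and then the two additions agree. Thus $H$ is listed in (f).
\end{proof}

\section{Reed--Muller codes}\label{codes}

It remains to find the groups $H\le W$ whose image occurs in \eqref{table}. We first determine the possible kernels. For the larger group $\gl(U)$, results of this kind go back to Ahlbrandt and Ziegler \cite{AZ}. Taking repeated differences, as we do below, is a familiar device for permutation modules; compare \cite{YBK}.

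\begin{proposition}\label{kernel}
The closed $G$-invariant subspaces of $F$ are the members of $\K$.
\end{proposition}

\begin{proof}
The space $F$ is the dual of the group algebra $\ff_2[U]$, and $K=K^{\perp\perp}$ for every closed subspace $K$. Write $[x]$ for the basis element corresponding to $\ol x$. For $l\ge1$ put $N_l=(R_{l-1}+\langle\delta\rangle)^\perp$. An \emph{$l$-box} is an element
\[
[x]\prod_{j=1}^l(1+[u_j]),
\]
where the $u_j$ are non-zero and pairwise disjoint, and $x$ is constant on each $u_j$ but non-constant on the complement of their union. We can replace $x$ by $x+u_j$ without changing the box, so the $l$-boxes form one orbit of $G$. They lie in $N_l$, because the $l$-fold differences of a polynomial of degree less than $l$ vanish and no box involves $[0]$.

Given $v\in\ff_2[U]$, choose a finite subalgebra $A$ with atoms $a_0,\dots,a_n$ and write $v=\sum v_x[x]$, where $x$ runs over the elements of $A$ vanishing on $a_0$. Choose pairwise disjoint non-zero $u_1,\dots,u_l\le a_0$ which do not cover $a_0$, and put $u_J=\sum_{j\in J}u_j$.

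We first show that the $l$-boxes span $N_l$. Let $v\in N_l$. We have
\[
v=v\prod_{j=1}^l(1+[u_j])+\sum_{J\ne\emptyset}v\,[u_J].
\]
The first term is a sum of boxes, since $v_0=0$. The term $v[u_J]$ is supported on the affine space $u_J+\ff_2a_1+\dots+\ff_2a_n$, and it is orthogonal to the polynomials of degree less than $l$ on that space. These polynomials are exactly the functions whose differences in any $l$ distinct coordinate directions vanish. So $v[u_J]$ is a sum of boxes with directions among $a_1,\dots,a_n$.

Now let $K$ be closed and invariant, and let $N=K^\perp$. The union of the spaces $P_k$ is dense in $F_0$. So if $K$ contains all of them, then $K$ is $F_0$ or $F$. Otherwise let $k\ge1$ be least with $P_k\not\le K$, and take $v\in N$ not orthogonal to $P_k$.

Let $\lambda_i(x)=(x|a_i)+(x|a_0)$ for $x\in A$, and let $\mu=\lambda_{i_1}\cdots\lambda_{i_l}$, where $l\ge1$ and repeated factors are allowed. For each $J$, the map $x\mapsto x+\sum_{j\in J}\lambda_{i_j}(x)u_j$ is an embedding of $A$ into $B$, as it merely moves $u_j$ from $a_0$ to $a_{i_j}$. So it extends to an element of $G$. Adding the images of $v$ for all $J$, we see that $N$ contains the sum of $l$-boxes
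\begin{equation}\label{boxes}
\sum_xv_x\,\mu(x)\,[x]\prod_{j=1}^l(1+[u_j]).
\end{equation}
Choose $x$ maximal with $v_x=1$, and let $\mu$ be the product of the $\lambda_i$ with $a_i\le x$. Then \eqref{boxes} is a single box. Hence $N_l\le N$ for some $l$, and so for all larger $l$.

Suppose that $l\ge k$ and $N_{l+1}\le N$. By the choice of $v$ there is a product $\mu$ of $l$ factors with $\sum v_x\mu(x)=1$. Then \eqref{boxes} is a sum of an odd number of parallel $l$-boxes. The sum of two parallel $l$-boxes lies in $N_{l+1}$. So $N$ contains an $l$-box, and $N_l\le N$. By induction $N_k\le N$. Therefore
\[
P_{k-1}\le K\le R_{k-1}+\langle\delta\rangle=P_{k-1}+\langle\tau,\delta\rangle,
\]
and $K\in\K$.
\end{proof}

\begin{proposition}\label{lift}
Suppose that $H\le W$ and $\ol H=\ol M$, where $M$ is one of the groups in \eqref{table}. Let $K=H\cap F$. Then $M\cap F\le K$, and $H$ is $KM$ or $\delta KM\delta$.
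\end{proposition}

\begin{proof}
The case $M=G$ is clear, so let $M\ne G$. Put $\Gamma=\ol M$. By Proposition~\ref{kernel}, $K$ is a $\Gamma$-invariant member of $\K$.

If $\Gamma\ge\gl(U)$ and $Y\subseteq U$ is finite and non-empty, then $\Gamma_{(Y)}$ has no open subgroup of index $2$. Indeed, such a subgroup is normal and contains $\Gamma_{(Y')}$ for some finite $Y'\supseteq Y$. Given $\gamma\in\Gamma_{(Y)}$, take a $\Gamma_{(Y)}$-conjugate $Y''$ of $Y'$ which is independent of $Y'\cup\gamma Y'$ over $Y$. Some element of $\Gamma_{(Y'')}$ agrees with $\gamma$ on $Y'$, so $\gamma$ lies in the subgroup.

We now show that $M\cap F\le K$. Let $\Gamma\ge\gl(U)$ and suppose that $P_1\not\le K$, so that $K\le\langle\tau,\delta\rangle$. Take a pair $x,y$ with all four patterns. On the stabilizer of $\ol x$ and $\ol y$ in $H$, the map $h\mapsto hx+x+hy+y$ is a continuous homomorphism to $\{0,1\}$. It is trivial on $K$, but not on an element of $G$ which fixes $x$ and complements $y$. This contradicts the previous paragraph. So $P_1\le K$.

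If $\Gamma\ge\sym(U)_0$, we can add a linear function to its image under a transposition and get a function in $K$ with support of size $2$. So $F_0\le K$ in this case.

If $M=TG$ and $K=0$, then the stabilizer of $\{0,1\}$ in $H$ is $G$, which fixes this pair pointwise. By transitivity the stabilizer of every complementary pair fixes it pointwise. But $G$ has elements which interchange $x$ and $x+1$ for proper $x$. So $K\ne0$.

Finally, a non-zero translation invariant $K$ is $F$ or some $R_k$. Thus $M\cap F\le K$ in all cases, and the closed groups $H$ and $KM$ have the same image and the same kernel.

For $\gamma\in\Gamma$ choose preimages $h\in H$ and $h'\in KM$, and write $h=h'f$. The function $f\in F$ is determined by $\gamma$ modulo $K$. So for $v\in K^\perp$ we may define $c(\gamma,v)$ to be the value of $f$ on $v$. Then $c$ is linear in $v$, it vanishes for $\gamma\in\ol G$, and
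\begin{equation}\label{cocycle}
c(\gamma\gamma',v)=c(\gamma,\gamma'v)+c(\gamma',v).
\end{equation}
It is continuous in $\gamma$, because the maps from $H$ and $KM$ onto $\Gamma$ are open.

Let $Y$ be a finite set containing $0$ and the support of $v$. On $\Gamma_{(Y)}$ the map $c(\cdot,v)$ is a continuous homomorphism to $\ff_2$. It is trivial: either $\Gamma_{(Y)}$ has no open subgroup of index $2$, or $M=TG$ and $\Gamma_{(Y)}\le\ol G$. Hence $c(\gamma,v)$ depends only on the double coset $\ol G\gamma\Gamma_{(Y)}$.

We single out one double coset. If $M=TG$, call a finite subset of $U$ \emph{generic} if a tuple of representatives in $B$ has a pattern set which is invariant under adding $\one$. If $\Gamma\ge\gl(U)$, call a finite set generic if representatives of a maximal independent subset have all patterns. Independence refers to the geometry of $\Gamma$, and the definition does not depend on the choices made. In every case subsets of generic sets are generic, and the elements $\gamma$ for which $\gamma Y$ is generic form exactly one double coset $\ol G\gamma\Gamma_{(Y)}$. Put $\omega(v)=c(\gamma,v)$ for such a $\gamma$. Enlarging $Y$ does not change this value, so $\omega$ is a well-defined linear function on $K^\perp$.

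Given $\gamma'\in\Gamma$, choose $\gamma$ so that $\gamma(\gamma'Y\cup\{0\})$ is generic. Then \eqref{cocycle} gives
\[
c(\gamma',v)=\omega(v)+\omega(\gamma'v).
\]
Extend $\omega$ linearly to $\ff_2[U]$, so that $\omega\in F$. The last equation says that $H=\omega KM\omega$. As $c$ vanishes on $\ol G$, the closed space $K+\langle\omega\rangle$ is $G$-invariant, and so it belongs to $\K$. Each $P_k$ has infinite index in $P_{k+1}$, and therefore $\omega\in K+\langle\tau,\delta\rangle$. Since $\tau$ is central in $W$, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{median} and~\ref{geometry}, either $H$ is listed in (f) or (g), or Proposition~\ref{lift} applies. If $M$ is $G$, $L$ or $W_0$, then $\delta$ centralizes $KM$, and we obtain (a), (c), $W_0$ and $FW_0$. If $M$ is $TG$, $TL$ or $W$, then $K$ is translation invariant, and we obtain (b), (d) and $W$.
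\end{proof}

\section{Corollaries}

The groups in (c)--(g) contain $L$, and those in (a) and (b) do not. So we can complete the result of \cite{BCS} over the $2$-element field.

\begin{corollary}\label{pointed}
The reducts of the countably infinite pointed vector space over $\ff_2$ correspond to the groups in {\rm(c)--(g)} of Theorem~\ref{main}. They form seven infinite descending chains and seventeen further reducts.
\end{corollary}

Items (a) and (b) add seven more chains and three more groups.

\begin{corollary}
The countable atomless Boolean algebra has exactly $\aleph_0$ reducts. Their lattice contains no infinite antichain and no infinite ascending chain. Every reduct is interdefinable with a structure having a single relation. The same holds for the pointed vector space over $\ff_2$.
\end{corollary}

\begin{proof}
The set of groups is the union of a finite set and finitely many ascending chains of type $\omega$. This gives the first two statements. Let $H$ be one of the groups, and let $H^{(r)}$ be the group of all permutations preserving each orbit of $H$ on $B^r$. The groups $H^{(r)}$ are closed and descend to $H$, so $H=H^{(r)}$ for some $r$. The Cartesian product of the finitely many orbits of $H$ on $B^r$ is then a relation with automorphism group $H$.
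\end{proof}

\begin{remark}\label{fourteen}
The reducts of the Boolean algebra cannot be covered by fewer than fourteen chains and a finite set. Each of our chains has a fixed image $\ol H$, and kernels $P_k+D$ with a fixed $D$. An inclusion between two members implies the corresponding inclusions of the images and of the groups $D$, and the corresponding inequality between the levels $k$. Two chains with the same $\ol H$ and $D$ are conjugate under $\delta$, and their members are incomparable. Now order the chains compatibly with inclusion of the pairs $(\ol H,D)$, and choose one member from each, at strictly decreasing levels. This gives antichains of size $14$ which avoid any given finite set.
\end{remark}

\end{document}
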